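\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate{label=(\roman*)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\inte}{\operatorname{int}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\title{On closures of geodesic planes in hyperbolic manifolds with bounded injectivity radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a closed hyperbolic $3$-manifold, every geodesic plane is closed or dense. We prove that this dichotomy does not extend to manifolds whose injectivity radius is bounded above and below. Every closed hyperbolic $3$-manifold has a cover of this kind which contains a minimal lamination by uncountably many geodesic planes, with a non-atomic invariant Radon measure. The cover can be chosen uniformly recurrent: each of its compact pieces reappears within bounded distance of every point.

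We also realize every number in $[2,3)$ as the Hausdorff dimension of the closure of a plane in such a cover. The results extend to $k$-planes in dimension $n$ for all $2\le k<n$.
\end{abstract}

\section{Introduction}

A geodesic plane in a hyperbolic $3$-manifold is the projection of a totally geodesic copy of $\mathbb H^2$ in $\mathbb H^3$. M.~Ratner \cite{Ra} and N.~Shah \cite{Sh91} proved that in a manifold of finite volume every geodesic plane is closed or dense. A central problem in infinite volume is to find the geometric conditions under which this rigidity survives (see the survey \cite{Oh}).

C.~McMullen, A.~Mohammadi and H.~Oh established the dichotomy in the interior of the convex core of a convex cocompact acylindrical manifold \cite{MMO17,MMO22}. They also showed that it fails in Fuchsian and in some quasi-Fuchsian manifolds, and Y.~Zhang \cite{Zh} found a plane of an acylindrical manifold which is closed in the interior of the core but not in the manifold. These counterexamples have a non-empty domain of discontinuity, so their injectivity radius is unbounded.

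For horospheres, an upper bound on the injectivity radius can replace recurrence. O.~Sarig \cite{Sa} used such a bound to classify the invariant Radon measures of the horocycle flow on surfaces, and O.~Landesberg and E.~Lindenstrauss \cite{LL} obtained related rigidity results in all dimensions. This suggests the following form of the problem.

\medskip
\textit{Question: if the injectivity radius of a hyperbolic $3$-manifold lies between two positive constants, is every geodesic plane closed or dense?}
\medskip

We show that the answer is negative, even under a much stronger hypothesis. Fix integers $2\le k<n$, put $G=\mathrm{SO}^\circ(n,1)$ and $H=\mathrm{SO}^\circ(k,1)$, and let $\Gamma_0<G$ be a torsion-free cocompact lattice. A subgroup $\Gamma<\Gamma_0$ is \emph{uniformly recurrent} if, for every finite set $B\subset\Gamma_0$, finitely many right translates of
\[
\{\gamma\in\Gamma_0 \mid \gamma^{-1}\Gamma\gamma\cap B=\Gamma\cap B\}
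\]
cover $\Gamma_0$. Equivalently, the closure of its conjugacy class is minimal. This is the generalization of normal subgroups introduced by E.~Glasner and B.~Weiss \cite{GW}. If $\Gamma\ne\{1\}$ is uniformly recurrent, then the injectivity radius of $M=\Gamma\backslash\Hn$ is bounded above: take for $B$ a single non-trivial element of $\Gamma$. It is bounded below because $M$ covers a closed manifold.

Let $\cP$ be the space of round $(k-1)$-spheres in $\partial\Hn$, which we simply call \emph{spheres}. Let $C_0$ be the one preserved by $H$, and denote by $\hat C$ the $k$-plane bounded by a sphere $C$. We call $C=g_0C_0$ \emph{generic} if $\Gamma_0g_0H$ is dense in $G$. Almost every sphere is generic, by Moore's ergodicity theorem. For $n=3$, a circle is generic as soon as its plane is not closed in $\Gamma_0\backslash\mathbb H^3$ \cite{Ra,Sh91}.

\begin{theorem}\label{main}
For every generic sphere $C$ there is a uniformly recurrent subgroup $\Gamma\neq\{1\}$ of $\Gamma_0$ with the following properties.
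\begin{enumerate}
\item The set $\overline{\Gamma C}\subset\cP$ is $\Gamma$-minimal and uncountable.
\item Up to a scalar, it carries exactly one non-zero $\Gamma$-invariant Radon measure, and this measure has no atom.
\item The projection of $\hat C$ to $\Gamma\backslash\Hn$ is not closed, and its closure has Hausdorff dimension $k$.
\end{enumerate}
If $k=n-1$, the planes bounded by the spheres of $\overline{\Gamma C}$ are pairwise disjoint.
\end{theorem}

Invariant Radon measures on $\cP$ correspond to Radon measures on $\Gamma\backslash G$ which are invariant under the stabilizer of $C_0$. So the topological and the measure-theoretic forms of Ratner's rigidity both fail:

\begin{coro}
Every closed hyperbolic $3$-manifold has a cover $\Gamma\backslash\mathbb H^3$, with injectivity radius bounded above and below, which contains a geodesic plane that is neither closed nor dense. Moreover, $\Gamma\backslash\mathrm{PSL}_2(\mathbb C)$ carries a non-zero $\mathrm{PSL}_2(\R)$-invariant Radon measure which is singular with respect to Haar measure and gives no mass to any orbit.
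\end{coro}

The closure in Theorem~\ref{main} has the dimension of a single plane. In Section~\ref{secdim} we obtain all the intermediate dimensions.

\begin{theorem}\label{dim}
For every generic sphere $C$ and every $d\in[k,n)$ there is a uniformly recurrent subgroup $\Gamma\ne\{1\}$ of $\Gamma_0$ such that the projection of $\hat C$ to $\Gamma\backslash\Hn$ is not closed and its closure has Hausdorff dimension $d$.
\end{theorem}

Our groups are free of infinite rank. We make no claim about finitely generated groups or about regular covers.

The proofs start with an infinite Schottky group whose generators are chosen one at a time so as to create prescribed accumulation points. For horocycles, this technique appears in \cite[Section 4]{Be}, and non-homogeneous minimal sets were constructed in \cite{DFLM}. We then keep the union of the relevant spheres porous, and place copies of the whole group in its holes, at every location and every scale. The copies are arranged like the blocks of a Toeplitz sequence \cite{JK}.

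\section{Notations and tools}\label{sectools}

We use the ball model, with center $o$ and boundary $\Sp$. Distances in $\Sp$ are angular, and $B(\xi,r)$ is the open ball. A \emph{cap} is a closed ball $D\subset\Sp$ of radius in $(0,\pi)$, and $\hat D\subset\Hn$ is the closed half-space that it bounds. The boundary of $\hat D$ in $\Hn$ is its \emph{wall}. If a plane $\hat A$ meets $\hat D$, then the sphere $A$ meets $D$, by convexity of $\Hn\setminus\hat D$.

The space $\cP$ carries the Hausdorff distance $d_H$. The planes which meet a given compact set form a compact family. Hence the closure of the projection of $\hat C$ to $\Gamma\backslash\Hn$ is the projection of the union of the planes $\hat A$, for $A\in\overline{\Gamma C}$.

\medskip
\textbf{Porous sets and separated caps.}
A subset of $\Sp$ is \emph{$c$-porous} if every ball of radius $r\le1$ contains an open ball of radius $cr$ which misses it. A sphere is $\frac14$-porous. The union of a $c$-porous set and a $c'$-porous set is $cc'$-porous.

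Let $\Lambda\ge2$. A family of caps is \emph{$\Lambda$-separated} if the radii are at most $\frac12$, and if any two of the caps, of radii $a\le b$, are at distance $\delta\ge\Lambda a$. The distance $\ell$ between their half-spaces is then at least $1$, since
\[
\cosh\ell=1+\frac{2\sin(a+b+\delta/2)\sin(\delta/2)}{\sin a\,\sin b}\ge3 .
\]

\textbf{Schottky systems.}
For $g\in G$ with $go\ne o$, let $D(g)$ be the cap of the half-space $\{x\mid d(x,go)\le d(x,o)\}$. Then $g(\Sp\setminus\inte D(g^{-1}))=D(g)$, and $D(g_i)$ shrinks to $\xi$ when $g_io\to\xi\in\Sp$.

\begin{defi}
A \emph{Schottky system} is a symmetric set $\cS\subset\Gamma_0\setminus\{1\}$ of \emph{letters}, together with caps $D_s$ of radius at most $\frac12$, such that $s(\Sp\setminus\inte D_{s^{-1}})=D_s$ and the half-spaces $\hat D_s$ are pairwise at distance at least $1$. A set $\cK\subset\cP$ is \emph{stable} under $\cS$ if $s^{-1}A\in\cK$ whenever $A\in\cK$ meets $D_s$.
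\end{defi}

Put $\Gamma=\langle\cS\rangle$ and $F=\Hn\setminus\bigcup_s\inte\hat D_s$. By Poincar\'e's polyhedron theorem (see \cite[IV.H]{Ma}), the group $\Gamma$ is free, and the tiles $wF$, for $w\in\Gamma$, form a locally finite tiling of $\Hn$. Completeness follows from the lower bound on the distance between the faces. If $w=s_1\cdots s_m$ is reduced, then $wF$ lies in each of the half-spaces $s_1\cdots s_{i-1}\hat D_{s_i}$, none of which contains $o$.

\begin{prop}\label{stable}
Let $\cK$ be stable under $\cS$.
\begin{enumerate}
\item Let $A\in\cK$, and suppose that $\hat A$ meets $wF$, where $w=s_1\cdots s_m$ is reduced. Then the spheres $A_i=(s_1\cdots s_i)^{-1}A$ belong to $\cK$, and $A_{i-1}$ meets $D_{s_i}$.
\item A sphere of $\Gamma\cK$ whose plane meets a tile $uF$ belongs to $u\cK$.
\item If $\cK$ is compact, then $\Gamma\cK$ is closed, and each of its compact subsets is covered by finitely many translates of $\cK$.
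\end{enumerate}
\end{prop}

\begin{proof}
In (i), the plane $\hat A$ meets $\hat D_{s_1}$. So $A$ meets $D_{s_1}$ and $A_1\in\cK$. As $\hat A_1$ meets $s_2\cdots s_mF$, we conclude by induction. For (ii), write the sphere as $\gamma A$ and apply (i) to $w=\gamma^{-1}u$. The planes of a compact subset of $\cP$ all meet a fixed finite union of tiles, so (iii) follows from (ii).
\end{proof}

\textbf{Moving a generic sphere.}
Let $(a_t)$ be a one-parameter group of translations in $H$, with attracting point $e^+$ and repelling point $e^-$. Let $U$ be the horospherical subgroup of $H$ which fixes $e^-$. We use the following case of a theorem of Shah \cite[Theorem 1.4]{Sh96}: \textit{if $\Gamma_0g_0H$ is dense in $G$ and $\lambda$ is an absolutely continuous probability measure on $U$, then the images of $\lambda$ under $u\mapsto\Gamma_0g_0ua_m$ converge to the Haar probability measure of $\Gamma_0\backslash G$ as the integer $m$ tends to $+\infty$.}

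\begin{prop}\label{move}
Let $C$ be generic, $A\in\cP$, $\xi\in C$ and $\xi'\in A$. There are elements $g_i\in\Gamma_0$ such that $g_iC\to A$, $g_i^{-1}o\to\xi$ and $g_io\to\xi'$.
\end{prop}

\begin{proof}
Write $C=g_0C_0$ and $A=hC_0$, with $g_0e^+=\xi$, $he^-=\xi'$ and $\Gamma_0g_0H$ dense. Shah's theorem gives $u_i\to1$ in $U$, $m_i\to+\infty$ and $g_i\in\Gamma_0$ such that $h_i:=g_ig_0u_ia_{m_i}\to h$. Then $g_iC=h_iC_0\to A$, and
\[
g_i^{-1}h_io=g_0u_ia_{m_i}o\to\xi,\qquad g_ig_0u_io=h_ia_{-m_i}o\to\xi'.
\]
Since the points $h_io$ and $g_0u_io$ stay bounded, the proposition follows.
\end{proof}

\textbf{Completing a system.}
Uniform recurrence will come from the next statement, which is proved in Section~\ref{seccomp}.

\begin{prop}\label{complete}
Let $K\subset\Sp$ be compact and $c$-porous, and put $\Lambda=30/c$. Let $\cS$ be a non-empty Schottky system whose caps are $\Lambda$-separated and all meet $K$. Then $\cS$ is contained in a Schottky system $\cS'$ whose additional caps miss $K$ and which generates a uniformly recurrent subgroup of $\Gamma_0$.
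\end{prop}

In particular, a family of spheres contained in $K$ which is stable under $\cS$ remains stable under $\cS'$.

\section{Proof of Theorem~\ref{main}}\label{secmain}

The first two steps will serve again in Section~\ref{secdim}. We therefore fix a compact set $\cE\subset\cP$ such that the union $K_\cE$ of its spheres is $c_0$-porous and disjoint from $C$. For Theorem~\ref{main}, take $\cE=\emptyset$ and $c_0=1$. Put $c=c_0/32$ and $\Lambda=30/c$.

\begin{defi}
A \emph{configuration} is a finite Schottky system $\cS$ together with a finite set $W\subset\langle\cS\rangle$ containing $1$, such that:
\begin{enumerate}[label=(\alph*)]
\item the spheres $wC$, for $w\in W$, are pairwise disjoint and miss $K_\cE$;
\item the caps are $\Lambda$-separated, miss $K_\cE$ and do not cover $C$, and each of them meets some $wC$;
\item if $w\in W$ and $wC$ meets $D_s$, then $s^{-1}w\in W$.
\end{enumerate}
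\end{defi}

\textbf{Step 1.}
\textit{Let $(\cS,W)$ be a configuration, and let $V$ be either $W$ or $\{1\}$. Let $A$ be a sphere which is not covered by the caps, and suppose that:
\begin{enumerate}
\item the spheres $vA$, for $v\in V$, are disjoint from one another, from $K_\cE$ and from all the spheres $wC$;
\item if $v\in V$ and $s^{-1}v\notin V$, then $vA$ misses $D_s$.
\end{enumerate}
Then there is $g\in\Gamma_0$, with $gC$ as close to $A$ as we wish, such that the pair $(\cS\cup\{g,g^{-1}\},\,W\cup Vg)$ is a configuration.}

\begin{proof}[Proof of Step 1]
Choose $\xi\in C$ and $\xi'\in A$ outside the caps, and take $g=g_i$ from Proposition~\ref{move}, with $i$ large. Give the letters $g^{\pm1}$ the caps $D(g^{\pm1})$. Conditions (i) and (ii) are open, so they hold with $gC$ in place of $A$. This gives (a), and it gives (c) for the old letters.

The points $\xi$ and $\xi'$ are distinct and lie outside $K_\cE$ and the old caps. Among the disjoint spheres $wC$ and $vA$, the first point lies only on $C$ and the second only on $A$. The new caps shrink to these points. So for large $i$ the enlarged family of caps is $\Lambda$-separated, misses $K_\cE$ and does not cover $C$. Moreover, among the spheres $wC$ and $vgC$, only $C$ can meet $D(g^{-1})$ and only $gC$ can meet $D(g)$. As $1$ and $g$ belong to $W\cup Vg$, condition (c) holds for the new letters.

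Finally, $C$ does meet $D(g^{-1})$. Otherwise $gC$ would lie in the small cap $D(g)$, whereas it is close to $A$. In the same way $gC$ meets $D(g)$.
\end{proof}

Start with $(\cS_0,W_0)=(\emptyset,\{1\})$. Once $(\cS_j,W_j)$ is constructed, let $\eta_j$ be the smallest of the following positive numbers:
\begin{itemize}
\item the number $1$ and the diameters of the spheres $wC$, for $w\in W_j$;
\item the distances between these spheres, and from them to $K_\cE$;
\item the distances from these spheres to the caps of $\cS_j$ that they miss.
\end{itemize}
Put $\epsilon_{j+1}=2^{-j^2}c\,\eta_j/100$. We obtain $(\cS_{j+1},W_{j+1})$, with a new generator $g_{j+1}$, by one of two moves.

\emph{Doubling.} Take $V=W_j$, and a sphere $A$ disjoint from $C$ and very close to it. Each $wA$ is disjoint from $wC$ and misses every cap that $wC$ misses, so Step~1 applies. We can ensure that
\[
d_H(wg_{j+1}C,wC)\le\epsilon_{j+1}\quad\text{for all }w\in W_j .
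\]

\emph{Approaching a sphere $B\in\cE$.} Suppose that $B$ is a limit of spheres which miss $K_\cE$. Take $V=\{1\}$, and let $A$ be such a sphere, so close to $B$ that it misses all the caps and all the spheres $wC$. Step~1 applies, and we can ensure that $d_H(g_{j+1}C,B)\le\epsilon_{j+1}$.

Perform an infinite sequence of moves. Put $\cS=\bigcup_j\cS_j$ and
\[
K_j=K_\cE\cup\bigcup_{w\in W_j}wC,\qquad K=\overline{\bigcup_jK_j}.
\]

\textbf{Step 2.} \textit{The set $K$ is $c$-porous.}

\begin{proof}[Proof of Step 2]
For $j\ge1$ we have $\eta_j\le\epsilon_j$, hence $\epsilon_{j+1}\le\epsilon_j/100$. It follows that $\eta_j\to0$, and that every point of $K$ is within $2\epsilon_{j+1}$ of $K_j$.

Consider a ball $B(\xi,r)$ with $r\le1$, and let $j$ be the first index such that $\eta_j<8r$. The ball meets at most two spheres $wC$ with $w\in W_j$. This is clear if $j=0$. If $j\ge1$, the spheres of the previous configuration are at least $\eta_{j-1}\ge8r$ apart, and those added by the last move are at least $\eta_{j-1}-2\epsilon_j\ge4r$ apart. So the ball meets at most one of each kind.

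The union of $K_\cE$ and two spheres is $(c_0/16)$-porous. Thus $B(\xi,r)$ contains a ball of radius $2cr$ which misses $K_j$. Since $2\epsilon_{j+1}\le c\eta_j/50<cr$, the concentric ball of radius $cr$ misses $K$.
\end{proof}

Proposition~\ref{complete} now applies to $\cS$ and $K$. Let $\cS'$ be the system that it provides, and let $\Gamma=\langle\cS'\rangle$. This group is non-trivial and uniformly recurrent.

For the rest of this section, $\cE=\emptyset$ and every move is a doubling. For $e\in\{0,1\}^{\mathbb N}$ put
\[
w_j(e)=g_1^{e_1}\cdots g_j^{e_j},\qquad \varphi(e)=\lim_{j\to\infty}w_j(e)C .
\]
The set $W_j$ consists of the $2^j$ elements $w_j(e)$, and
\begin{equation}\label{close}
d_H(\varphi(e),w_j(e)C)\le2\epsilon_{j+1}\le\eta_j/50 .
\end{equation}
By the definition of $\eta_j$, each limit $\varphi(e)$ is a sphere and not a point, and distinct sequences give disjoint spheres. So $\varphi$ is a homeomorphism onto a Cantor set $\cK\subset\cP$. This set contains $C$, and the union of its spheres is $K$.

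\medskip
\textbf{Step 3.} \textit{The set $\cK$ is stable under $\cS'$. Two spheres $\varphi(e)$ and $\varphi(e')$ are in the same $\Gamma$-orbit if and only if $e$ and $e'$ differ in finitely many places.}

\begin{proof}[Proof of Step 3]
If $e$ and $e'$ agree after the place $j$, passing to the limit gives
\begin{equation}\label{prefix}
\varphi(e')=w_j(e')\,w_j(e)^{-1}\varphi(e).
\end{equation}
Suppose that $\varphi(e)$ meets $D_s$, with $s\in\cS'$. The additional caps miss $K$, so $s\in\cS_j$ for some $j$. By \eqref{close}, the sphere $w_j(e)C$ also meets $D_s$. By (c), we have $s^{-1}w_j(e)=w_j(e')$ for a sequence $e'$ which agrees with $e$ after the place $j$. Then $s^{-1}\varphi(e)=\varphi(e')$ by \eqref{prefix}. This proves stability, and shows that such a letter changes only finitely many digits.

Suppose now that $\varphi(e)=\gamma\varphi(e')$ with $\gamma\in\Gamma$. The plane of $\varphi(e')$ meets some tile $uF$ of $\cS'$, and the plane of $\varphi(e)$ then meets $\gamma uF$. By Proposition~\ref{stable}(i), the sphere $u^{-1}\varphi(e')=(\gamma u)^{-1}\varphi(e)$ is obtained from each of $\varphi(e)$ and $\varphi(e')$ by changing finitely many digits. Hence $e$ and $e'$ differ in finitely many places. The converse is \eqref{prefix}.
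\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
The set $\Gamma\cK$ is closed by Proposition~\ref{stable}. By Step~3, each orbit in it meets $\cK$ in a dense subset. So $\Gamma\cK$ is minimal and equal to $\overline{\Gamma C}$, which gives (i).

Let $\beta$ be the image under $\varphi$ of the uniform Bernoulli measure. For $\gamma\in\Gamma$, Step~3 splits $\cK\cap\gamma^{-1}\cK$ into countably many Borel sets, on each of which $\gamma$ replaces one prefix by another of the same length. So $\gamma$ preserves $\beta$ on $\cK\cap\gamma^{-1}\cK$. Consequently $\beta$ extends to a $\Gamma$-invariant measure on $\Gamma\cK$. This measure has no atom, and it is Radon by Proposition~\ref{stable}(iii). Conversely, \eqref{prefix} shows that an invariant Radon measure gives equal masses to the cylinders of a given length. Its restriction to $\cK$, which determines it, is therefore a multiple of $\beta$. This gives (ii).

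A $k$-plane is not contained in a countable union of other $k$-planes. Since $\cK$ is uncountable, the projection of $\hat C$ is not closed. In the Klein model, planes are Euclidean convex hulls of spheres. By \eqref{close}, the union of the planes of $\cK$ lies within $2\epsilon_{j+1}$ of $2^j$ flat $k$-discs. It is thus covered by $O(2^j\epsilon_{j+1}^{-k})$ balls of radius $\epsilon_{j+1}\le2^{-j^2}$, so its Hausdorff dimension is $k$. This gives (iii).

Lastly, if two planes of $\Gamma\cK$ intersect, their spheres lie in the same translate of $\cK$, by Proposition~\ref{stable}(ii). These spheres are therefore equal or disjoint. When $k=n-1$, disjoint spheres bound disjoint planes.
\end{proof}

\section{Examples to prove Theorem~\ref{dim}}\label{secdim}

In the upper half-space model, write $\R^{n-1}=\R^k\times\R^{n-1-k}$. To a parameter $p=(r,y)\in(0,+\infty)\times\R^{n-1-k}$ associate the sphere and the plane
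\[
B_p=\{(x,y)\mid |x|=r\},\qquad \hat B_p=\{(x,y,h)\mid |x|^2+h^2=r^2,\ h>0\}.
\]
These spheres are the fibers of a smooth product structure on an open subset of $\R^{n-1}$, and the planes are the fibers of a smooth product structure on $\Hn$.

Choose a compact set $E$ of parameters which is porous in $\R^{n-k}$ and has Hausdorff dimension $d-k$. If $d=k$, take a point. Otherwise take a product of $n-k$ central Cantor sets of ratio $2^{-(n-k)/(d-k)}<\frac12$. Let $\cE=\{B_p\mid p\in E\}$. The product structures give the following facts:
\begin{itemize}
\item the set $K_\cE$ is porous;
\item every sphere of $\cE$ is a limit of spheres which miss $K_\cE$;
\item the union of the planes of $\cE$ has Hausdorff dimension $d$.
\end{itemize}
After moving $\cE$ by an element of $G$, we may assume that $K_\cE$ misses $C$.

Choose a sequence of spheres of $\cE$ all of whose tails are dense in $\cE$. Run the construction of Section~\ref{secmain}, approaching these spheres one after the other. Then $W_j=\{1,g_1,\dots,g_j\}$, and the set of accumulation points of
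\[
\mathcal V=\{C,g_1C,g_2C,\dots\}
\]
is exactly $\cE$. Thus $\cK=\mathcal V\cup\cE$ is compact, and the union of its spheres is $K$. By Step~2 and Proposition~\ref{complete}, we obtain a system $\cS'$ which generates a non-trivial uniformly recurrent group $\Gamma$.

The set $\mathcal V$ is stable under $\cS'$ by (c), and the spheres of $\cE$ meet no cap. So $\cK$ is stable, and $\overline{\Gamma C}=\Gamma\cK$ by Proposition~\ref{stable}(iii). The closure of the projection of $\hat C$ is therefore the union of this projection and of the projections of the planes of $\cE$. Its Hausdorff dimension is $d$.

The plane of a sphere $B\in\cE$ lies in the fundamental domain $F$ of $\cS'$. If $B$ belonged to $\Gamma C=\Gamma\mathcal V$, Proposition~\ref{stable}(ii) would give $B\in\mathcal V$, contrary to (a). Hence the projection of $\hat C$ is not closed. \qed

\section{Proof of Proposition~\ref{complete}}\label{seccomp}

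For $\zeta\in\Sp$ and $0<t\le1$, let $x(\zeta,t)$ be the point of the ray $[o,\zeta)$ at distance $\log(1/t)$ from $o$. Let $g_{\zeta,t}$ be the translation along this ray which sends $o$ to $x(\zeta,t)$. In a stereographic coordinate centered at $\zeta$, it is the map $z\mapsto tz$. So on $B(\zeta,\frac1{10})$ it multiplies distances by a factor in $[t,2t]$. It also sends the hemisphere centered at $\zeta$ to a cap of radius at most $2t$, whose wall contains $x(\zeta,t)$.

The first lemma finds room at a given scale, and the second one puts a translate of any cap into that room.

\begin{lemma}\label{hole}
Let $r\le1$, and consider a $\Lambda$-separated family of caps, each of which meets $K$ or has radius at least $r$. If $\xi$ is interior to none of them, then $B(\xi,r)$ contains a ball of radius $cr/4$ which misses $K$ and all the caps.
\end{lemma}

\begin{proof}
Two caps of radius greater than $cr/10$ are more than $3r$ apart, so at most one of them meets $B(\xi,r)$. Since $\xi$ is not interior to it, $B(\xi,r)$ contains an open ball of radius $r/2$ which misses it. This ball contains a ball of radius $cr/2$ which misses $K$. The caps of radius at most $cr/10$ meet $K$, so they lie within $cr/5$ of $K$. They miss the concentric ball of radius $cr/4$.
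\end{proof}

\begin{lemma}\label{plug}
There are constants $\rho\in(0,1)$ and $L>0$ with the following property. Let $D$ be any cap, $y$ a point of its wall, $\zeta\in\Sp$ and $t\le1$. Then there is $\gamma\in\Gamma_0$ such that $\gamma D$ lies in $B(\zeta,t/(5\Lambda))$, has radius at least $\rho t$, and $d(\gamma y,x(\zeta,t))\le L$.
\end{lemma}

\begin{proof}
Fix a hemisphere $D_0$ and a compact set $Q\subset G$ with $\Gamma_0Q=G$. For each $(h_1,h_2,\zeta)\in Q\times Q\times\Sp$ there is $\alpha\in\Gamma_0$ such that
\[
h_2^{-1}\alpha h_1D_0\subset B\big(\zeta,1/(10\Lambda)\big).
\]
Indeed, pairs of fixed points of elements of $\Gamma_0$ are dense in $\Sp\times\Sp$. So we can take a high power of an element whose repelling point is outside $h_1D_0$ and whose attracting point is close to $h_2\zeta$. The inclusion is an open condition on $(h_1,h_2,\zeta)$, so finitely many elements $\alpha$ suffice. The products $h_2^{-1}\alpha h_1$ then stay in a fixed compact set.

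Now write $(D,y)=\gamma_1h_1(D_0,o)$ and $g_{\zeta,t}=\gamma_2h_2$, with $\gamma_i\in\Gamma_0$ and $h_i\in Q$. Put $\gamma=\gamma_2\alpha\gamma_1^{-1}$. Then $\gamma(D,y)=g_{\zeta,t}\,h_2^{-1}\alpha h_1(D_0,o)$, and the three assertions follow.
\end{proof}

\textbf{Choice of the sockets.}
We construct caps, called \emph{sockets}, which miss $K$ and which form a $\Lambda$-separated family together with the caps of $\cS$. Each socket $O$ comes with a socket $O^*$ and an element $\gamma_O\in\Gamma_0$ such that
\begin{equation}\label{glue}
\gamma_O(\Sp\setminus\inte O^*)=O .
\end{equation}
The map $O\mapsto O^*$ will not be injective.

By Lemma~\ref{hole}, some ball misses $K$ and the caps of $\cS$. Let $\gamma$ be a high power of an element of $\Gamma_0$ with both fixed points in that ball. The first two sockets are $O_0=D(\gamma)$ and $O_0'=D(\gamma^{-1})$. We put $O_0^*=O_0'$ and $(O_0')^*=O_0$, with the elements $\gamma$ and $\gamma^{-1}$. Let $r_0$ be their common radius, and put $\theta=\rho c/4$ and $r_m=r_0\theta^m$.

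At stage $m\ge1$, all the earlier sockets have radius at least $r_m$, and one socket $O_j$ has been singled out for each $j<m$. Let $Z_m$ be the complement in $\Sp$ of the interiors of the caps of $\cS$ and of the earlier sockets. Choose a maximal subset of $Z_m$ whose points are at least $3r_m$ apart. For each of its points $\xi$, Lemma~\ref{hole} gives a ball $B(\zeta,t_m)\subset B(\xi,r_m)$, with $t_m=cr_m/4$, which misses $K$, the caps and the earlier sockets. These balls are pairwise disjoint.

Let $j<m$ be the $2$-adic valuation of $m$. In each of these balls, apply Lemma~\ref{plug} to the cap $\Sp\setminus\inte O_j$ and to the point $y_j$ of its wall which is closest to $o$. We obtain a new socket $O$ and an element $\gamma_O$ satisfying \eqref{glue} with $O^*=O_j$, and
\begin{equation}\label{near}
d\big(\gamma_Oo,\,x(\zeta,t_m)\big)\le L+d(o,y_j).
\end{equation}
Since $O\subset B(\zeta,t_m/(5\Lambda))$, the family remains $\Lambda$-separated. The radius of $O$ is at least $\rho t_m=r_{m+1}$. We call $O_m$ one of the new sockets, and go on to the next stage.

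\medskip
\textbf{The system $\cS'$.}
A finite sequence of sockets $\omega=(O^1,\dots,O^p)$ is \emph{admissible} if $O^{i+1}\ne(O^i)^*$ for every $i<p$. Put
\[
\gamma_\omega=\gamma_{O^1}\cdots\gamma_{O^p},\qquad X_\omega=\gamma_\omega\big(\Hn\setminus\inte\widehat{(O^p)^*}\big),
\]
with $\gamma_\emptyset=1$ and $X_\emptyset=\Hn$. Let $N$ be the complement in $\Hn$ of the open half-spaces of the caps of $\cS$ and of the sockets.

By \eqref{glue}, an admissible extension $\omega O$ of $\omega$ satisfies $X_{\omega O}=\gamma_\omega\hat O$. So $X_\omega$ is the union of $\gamma_\omega N$, of the half-spaces $\gamma_\omega\hat D_s$ for $s\in\cS$, and of the half-spaces $X_{\omega O}$. These half-spaces are at distance at least $1$ from one another and from the wall of $X_\omega$.

It follows that all the half-spaces $\gamma_\omega\hat D_s$, as $\omega$ and $s$ vary, are pairwise at distance at least $1$. Hence the letters $\gamma_\omega s\gamma_\omega^{-1}$, with the caps $\gamma_\omega D_s$, form a Schottky system $\cS'$ which contains $\cS$. Its additional caps lie in sockets, so they miss $K$. Let $\Gamma$ be its group and $F$ its fundamental domain.

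If $\omega$ has length $p$, then $d(o,X_\omega)\ge p-1$. So for each point of $F$ there is a longest $\omega$ such that $X_\omega$ contains it, and the point then lies in $\gamma_\omega N$. Thus
\begin{equation}\label{pieces}
F\subset\bigcup_\omega\gamma_\omega N .
\end{equation}

Say that a non-empty admissible sequence has \emph{type $j$} if its last socket $O$ satisfies $O^*=O_j$. Let $\Sigma_j$ be the set of the elements $u\gamma_\omega$, with $u\in\Gamma$ and $\omega$ of type $j$. Uniform recurrence of $\Gamma$ is the conjunction of the two following claims.

\medskip
\textbf{Claim 1.} \textit{For each $j$, finitely many right translates of $\Sigma_j$ cover $\Gamma_0$.}

We must show that every point of $\Hn$ is within bounded distance of $\Sigma_jo$. Here all bounds may depend on $j$. By \eqref{pieces}, it is enough to find, for each $x\in N$, two distinct sockets $O$ with $O^*=O_j$ and $d(x,\gamma_Oo)$ bounded. Indeed, for any admissible $\omega$, at least one of the two gives an admissible extension $\omega O$.

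Write $x=x(\xi,t)$. The stages with $2$-adic valuation $j$ form an arithmetic progression of difference $2^{j+1}$. Let $m$ be one of the first two of them for which $r_m\le t$. Then
\[
r_0\,\theta^{2^{j+2}}\,t\le r_m\le t .
\]
The point $x$ lies on the wall of a cap centered at $\xi$ of radius at most $2t$. Since $x\in N$, this cap is not contained in the interior of a socket or of a cap of $\cS$. Being connected, it meets $Z_m$. Hence one of the balls $B(\zeta,t_m)$ of stage $m$ has its center within $2t+3r_m+r_m\le6t$ of $\xi$. As $t/t_m$ is bounded, the distance from $x$ to $x(\zeta,t_m)$ is bounded, and \eqref{near} bounds $d(x,\gamma_Oo)$. The two values of $m$ give the two sockets.

\medskip
\textbf{Claim 2.} \textit{Let $R>0$ and $B_R=\{\gamma\in\Gamma_0\mid d(o,\gamma o)\le R\}$. If $j$ is large enough, then $\sigma^{-1}\Gamma\sigma\cap B_R=\Gamma\cap B_R$ for every $\sigma\in\Sigma_j$.}

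Let $Y\subset\Hn$ be the closed ball of radius $R$ about $o$, and let $T$ be the finite set of the elements $u\in\Gamma$ such that $uF$ meets $Y$. The radius of $O_j$ tends to $0$. So for large $j$ the half-space $\hat O_j$ misses all the sets $u^{-1}Y$, for $u\in T$.

Let $\omega$ have type $j$. The group $\Gamma''=\gamma_\omega^{-1}\Gamma\gamma_\omega$ is generated by the conjugate system $\cS''$, with fundamental domain $F''=\gamma_\omega^{-1}F$. The admissible sequences which begin with $\omega$ are the sequences $\omega\omega'$, where $\omega'$ is admissible and does not begin with $O_j$. So $\cS'$ and $\cS''$ share the letters and the caps attached to these sequences $\omega'$. All the other caps of both systems lie in $O_j$. In particular, $F$ and $F''$ coincide outside $\hat O_j$.

Let $u=s_1\cdots s_m\in T$ be reduced. A segment from $o$ to a point of $uF\cap Y$ meets the wall of each half-space $s_1\cdots s_{i-1}\hat D_{s_i}$. Hence $s_1\cdots s_{i-1}\in T$, and $\hat D_{s_i}$ meets $(s_1\cdots s_{i-1})^{-1}Y$. So $D_{s_i}$ is not contained in $O_j$, and $s_i$ is a shared letter. This proves that $T\subset\Gamma''$, and in particular that $\Gamma\cap B_R\subset\Gamma''$.

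For $u\in T$ we also have $uF''\cap Y=uF\cap Y$, so the tiles $uF''$ with $u\in T$ cover $Y$. If $\gamma\in\Gamma''\cap B_R$, then $\gamma o\in uF''$ for some $u\in T$. Since $o$ is interior to $F''$, we get $\gamma=u\in\Gamma$. This proves Claim~2, and the proposition. \qed

\end{document}
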